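# Twist-3 amplitudes for $\gamma\gamma\to\pi^0\pi^0,\ K_S^0K_S^0$ from timelike form factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the end point divergent part of the chirally enhanced twist-3 amplitude for $\gamma\gamma\to M\overline M$ equals $(3-\cos^2\theta)/\sin^2\theta$ times the corresponding part of the meson electromagnetic form factor. The identity holds point by point in the momentum fractions, so it does not depend on how the end points are regulated. The rest of the amplitude is finite and is integrated in closed form. The same proportionality holds for the tree-level coefficients of the soft-overlap operators. For the two-parton operator we compute the one-loop correction, which is at most about 2% in modulus. If the valence soft overlap dominates, $e^+e^-$ data then fix the opposite-helicity amplitudes of the neutral channels up to one phase, with nothing fitted to two-photon data. The resulting range contains the Belle $K_S^0K_S^0$ cross sections above 3.1 GeV. It accounts for 20–60% of the $\pi^0\pi^0$ rate.

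## I. Introduction

At large energy and angle, the amplitude for $\gamma\gamma\to M\overline M$ factorizes into a hard kernel and two twist-2 distribution amplitudes (DAs). Brodsky and Lepage [1] observed that its dominant part for charged mesons is proportional to the electromagnetic form factor, so that much of the dependence on the DA can be traded for a measured quantity. This part vanishes for neutral mesons, and the leading-twist neutral cross sections lie far below the Belle data [2–4].

Two kinds of power correction have been proposed to fill the gap. The first is the soft handbag of Diehl, Kroll and Vogt [5], whose form factor is fitted. They noted that it is similar in size to the pion form factor. Their angular dependence was questioned by Chernyak [6]. The second is the chirally enhanced twist-3 term, studied by Gorsky [7] and, in $k_T$ factorization, in Refs. [8–10]. He and Wang [9] found that it dominates the neutral channels but stays about a factor of three below the data. Its end point divergences are controlled there by model wave functions and resummation factors, and a fitted handbag amplitude is added to describe the neutral-to-charged ratios.

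The work closest to ours is Kivel's analysis in soft-collinear effective theory [11]. He computed the collinear twist-3 contribution and the tree-level soft-overlap coefficients, and stressed the danger of double counting. He absorbed the divergences into two unknown amplitudes, which were fitted to the two-photon data.

In this paper the divergent amplitude is instead identified with an independently measured quantity. We obtain:

1. a twist-3 counterpart of the Brodsky–Lepage form factor relation, Eq. (21), with the remainder in closed form, Eq. (20);
2. the same relation between the soft-overlap coefficients of the two processes, and its one-loop correction for the two-parton operator, Eqs. (24) and (26);
3. neutral-channel amplitudes in terms of measured form factors, Eq. (28).

To our knowledge these relations are new. The argument needs the two-photon kernels explicitly, so we derive them. We claim no priority over Ref. [11] for the kernels themselves, including their helicity and angular structure, and have not compared them with that work term by term.

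Section II contains the derivations. Section III compares with data and states the limitations, and Sec. IV is a summary.

## II. Theoretical framework

### A. Kinematics and conventions

Consider $\gamma(q_1)\gamma(q_2)\to M(P)\overline M(P')$ with massless, flavor nonsinglet pseudoscalar mesons. Let $Q^2=(P+P')^2$ and

$$
s=\sin\tfrac\theta2,\quad c=\cos\tfrac\theta2,\quad z=\cos\theta,\quad h=\frac{3-z^2}{1-z^2}=1+\frac1{2s^2c^2}. \tag{1}
$$

We set $Q=1$ inside the kernels and write $\bar x=1-x$.

There are two quark lines. Line 1, of charge $e_1$, carries the quark of $M$ (fraction $x$) and the antiquark of $\overline M$ (fraction $y$). Line 2, of charge $e_2$, carries the other two partons. Our $y$ is the $\bar y$ of Refs. [1, 9].

All momenta are outgoing, with $k_5=-q_1$ and $k_6=-q_2$. We use two-component spinors with

$$
\langle ij\rangle=i_1j_2-i_2j_1,\qquad [ij]=i_2j_1-i_1j_2,\qquad s_{ij}=\langle ij\rangle[ji],
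$$

and $\not k=|k\rangle[k|+|k]\langle k|$. The external spinors are

$$
|P\rangle=|P]=(1,0),\quad |P'\rangle=|P']=(0,1),\quad |5\rangle=-|5]=(c,s),\quad |6\rangle=-|6]=(-s,c). \tag{2}
$$

### B. Distribution amplitudes and the twist-3 projector

We keep the twist-2 DA $\phi$ and the two-parton twist-3 DAs. When the three-parton DA and quark mass corrections are neglected, the equations of motion give $\phi_p=1$ and $\phi_\sigma=6x\bar x$. The projector is [12]

$$
\frac{if_M}{4}\Big\{\not P\gamma_5\phi-\mu_M\gamma_5\Big[\phi_p-i\sigma_{\mu\nu}\frac{P^\mu P'^\nu}{P\cdot P'}\frac{\phi_\sigma'}6+i\sigma_{\mu\nu}P^\mu\frac{\phi_\sigma}6\frac{\partial}{\partial k_{\perp\nu}}\Big]\Big\}, \tag{3}
$$

where $\mu_M=m_M^2/(m_{q_1}+m_{q_2})$. Mixed twist-2 and twist-3 terms vanish by chirality.

The twist-3 part of Eq. (3) has a known on-shell form [12, 13], which we use as follows. Give the partons the spinors

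$$
\begin{aligned}
&|1\rangle=(x,u),&&|3\rangle=(\bar x,-u),&&|1]=|3]=|P],\\
&|2]=(v,y),&&|4]=(-v,\bar y),&&|2\rangle=|4\rangle=|P'\rangle .
\end{aligned} \tag{4}
$$

Partons 1 and 2 belong to line 1, and partons 3 and 4 to line 2. The parameters $u$ and $v$ are transverse momenta along the complex null direction $|P'\rangle[P|$. All four partons are on shell, and $k_1+k_3=P$, $k_2+k_4=P'$ hold exactly.

On angle spinors, the square bracket in Eq. (3) is

$$
\mathbb 1+(2x-1)\big(|P\rangle\langle P'|+|P'\rangle\langle P|\big)-2x\bar x\,|P\rangle\langle P|\,\partial_u ,
$$

with $\mathbb 1=|P'\rangle\langle P|-|P\rangle\langle P'|$. Since $\langle13\rangle=-u$, its action on a hard amplitude $H(u)$ gives the $u^0$ term of $2|3\rangle\langle1|H(u)/\langle13\rangle$. Likewise the square-spinor block for $\overline M$ gives $2|2][4|/[42]$, with $[42]=v$.

The matrix $\gamma_5$ has opposite signs on the two blocks. Relative to twist 2, the two projectors therefore supply the factor

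$$
-\frac{4\mu_M^2}{\langle13\rangle[42]}=\frac{4\mu_M^2}{uv}.
$$

Thus the twist-3 kernel is $\rho\,\partial_u\partial_v$, taken at $u=v=0$, of the on-shell amplitude with helicities $1^-2^+3^-4^+$, where

$$
\rho=4\mu_M^2/Q^2 . \tag{5}
$$

This form is manifestly gauge invariant. The configuration with reversed quark helicities must be added. By parity and Bose symmetry it follows from $s\leftrightarrow c$.

Let $\mathcal A$ be the sum of two-photon diagrams, with couplings, color and factors of $i$ removed. Let $\mathcal V$ be the corresponding sum for the electromagnetic current contracted with $P_\mu$. The current matrix element is $F\,(P-P')^\mu$, and $P\cdot(P-P')=-\frac12$. Up to the phase convention of the photons,

$$
\begin{pmatrix}\mathcal M/e^2\\ F\end{pmatrix}
=\mathcal N\int dx\,dy\sum_{\rm hel}\big[\phi(x)\phi(y)\ \text{ or }\ \rho\,\partial_u\partial_v\big]
\begin{pmatrix}-\mathcal A/8\\ \mathcal V/4\end{pmatrix},
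\qquad \mathcal N=\frac{8\pi\alpha_sf_M^2}{9Q^2}. \tag{6}
$$

The two entries in the bracket refer to twist 2 and twist 3. The constant $\mathcal N$ is fixed by the leading-twist form factor [14], with $f_\pi\simeq130$ MeV and $e^2=4\pi\alpha$.

### C. Hard kernels

**Equal photon helicities.** The amplitude is maximally helicity violating (MHV) [15]:

$$
\mathcal A(5^+6^+)\propto\frac{\langle13\rangle^2}{\langle12\rangle\langle34\rangle}\prod_{k=5,6}\Big(\frac{e_1\langle12\rangle}{\langle1k\rangle\langle k2\rangle}-\frac{e_2\langle34\rangle}{\langle3k\rangle\langle k4\rangle}\Big). \tag{7}
$$

It is $O(u^2)$, and the conjugate amplitude $\mathcal A(5^-6^-)$ is $O(v^2)$. The mixed derivative vanishes in both cases, so

$$
\mathcal M^{\rm tw3}_{++}=0 \tag{8}
$$

for all quark charges. MHV amplitudes were applied to meson pairs at twist 2 in Ref. [16].

**Opposite photon helicities.** For $5^+6^-$, write

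$$
\mathcal A=e_1^2D+e_2^2\tilde D-e_1e_2\,(C+\tilde C). \tag{9}
$$

In $D$ both photons attach to line 1. In $C$ photon 5 attaches to line 1 and photon 6 to line 2. The tilde exchanges the lines, which means $(x,y,u,v)\to(\bar x,\bar y,-u,-v)$. The minus sign arises because line 2 is read starting from its antiquark.

Each of the four terms is gauge invariant, so the reference spinors can be chosen separately in each. We take

$$
\not\varepsilon_5=\frac{\sqrt2\,(|5]\langle1|+|1\rangle[5|)}{\langle15\rangle},\qquad
\not\varepsilon_6=\frac{\sqrt2\,(|6\rangle[r|+|r]\langle6|)}{[6r]},
$$

with $r=2$ in $D$ and $r=4$ in $C$. Then $\langle1|\not\varepsilon_5=0$ and $\not\varepsilon_6|r]=0$.

Only the vertex orderings $(6,5,g)$, $(6,g,5)$ and $(g,6,5)$ survive in $D$, where $g$ is the gluon. One diagram survives in $C$. The Fierz identity $\langle a|\gamma^\mu|b]\langle c|\gamma_\mu|d]=2\langle ac\rangle[db]$ gives, in this order,

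$$
D=-\frac4{s_{34}}\bigg\{\frac{\langle16\rangle\langle3|1{+}6|5][42]}{\langle15\rangle[16]\,s_{156}}
+\frac{\langle3|1{+}6|2]\langle1|2{+}5|4]}{[16][62]\langle15\rangle\langle52\rangle}
-\frac{[25]\langle13\rangle\langle6|2{+}5|4]}{[62]\langle52\rangle\,s_{256}}\bigg\}, \tag{10}
$$

$$
C=-\frac{4\,\langle1|2{+}5|4]^2}{\langle15\rangle\langle52\rangle[36][64]\,s_{125}} . \tag{11}
$$

As a check, insert the twist-2 spinors

$$
|1\rangle=|P\rangle,\ \ |1]=x|P],\ \ |4\rangle=\bar x|P\rangle,\ \ |4]=|P],\ \ |2\rangle=y|P'\rangle,\ \ |2]=|P'],\ \ |3\rangle=|P'\rangle,\ \ |3]=\bar y|P'] .
$$

Parton 3 is now a quark, so $e_2\to-e_2$ in Eq. (9). With $w=xy+\bar x\bar y$ one finds

$$
\sum_{\rm hel}\mathcal A=\frac{16}{x\bar xy\bar y}\bigg\{\frac{(e_1-e_2)^2w}{1-z^2}+\frac{e_1^2-e_2^2}{2}(x+y-1)+\frac{e_1e_2\,\bar w\,(x\bar x+y\bar y)}{\bar w^2-(x-y)^2z^2}\bigg\}. \tag{12}
$$

This is the kernel of Ref. [1].

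We now use the twist-3 spinors (4). Define

$$
\lambda=\langle15\rangle=xs-uc,\qquad \eta=[26]=ys+vc,\qquad \Delta=s^2x\bar y+c^2\bar xy .
$$

The other factors are

$$
\begin{gathered}
\langle16\rangle=xc+us,\quad [52]=yc-vs,\quad [46]=\bar ys-vc,\quad \langle52\rangle=[16]=[36]=c,\\
s_{34}=\bar x\bar y,\quad s_{156}=\bar x,\quad s_{256}=\bar y,\quad s_{125}=-\Delta+sc(u+v),\\
\langle3|1{+}6|5]=\bar xc,\quad \langle6|2{+}5|4]=-\bar yc,\quad \langle3|1{+}6|2]=-\eta U,\quad \langle1|2{+}5|4]=\lambda V,
\end{gathered}
$$

where $U=\bar xc-us+uy/\eta$ and $V=\bar yc+vs-xv/\lambda$. Hence

$$
D=-\frac4{\bar x\bar y}\Big[\frac{v(xc+us)}{\lambda}-\frac{u(yc-vs)}{\eta}+\frac{UV}{c^2}\Big],\qquad
C=\frac{4\,(\lambda[46]-uv)^2}{s^2\lambda[46]\,s_{125}} . \tag{13}
$$

The first two terms in the bracket have $uv$ coefficient $(1/x+1/y)/s^2$. For the third term, at $u=v=0$,

$$
U_u=-V_v=\frac{c^2}s,\qquad U_v=V_u=0,\qquad U_{uv}=-\frac c{ys^2},\qquad V_{uv}=-\frac c{xs^2}.
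$$

Its $uv$ coefficient is therefore $-(\bar x/x+\bar y/y+c^2)/s^2$. The poles at $x=0$ and $y=0$ cancel in the sum, leaving

$$
\partial_u\partial_vD=-\frac{4(1+s^2)}{s^2\,\bar x\bar y},\qquad
\sum_{\rm hel}\partial_u\partial_vD=-\frac{8h}{\bar x\bar y}. \tag{14}
$$

To the order needed,

$$
C=-\frac4{s^2}\,\frac{x\bar ys^2-sc(xv+\bar yu)+(c^2-2)uv}{\Delta-sc(u+v)} .
$$

This gives $\partial_u\partial_vC=4K$, with

$$
K=\frac{1+s^2}{s^2\Delta}+\frac{c^2(x+\bar y)}{\Delta^2}-\frac{2s^2c^2x\bar y}{\Delta^3}. \tag{15}
$$

### D. The form factor relation

Replace the two photons on line 1 by the vertex $\not P$. The diagram with this vertex next to parton 2 is proportional to $[44]=0$. The other diagram gives $2\langle1P\rangle\langle P'3\rangle[42]/(\bar x\,s_{34})=2uv/(\bar x\bar y)$. Including line 2,

$$
\mathcal V=2uv\Big(\frac{e_1}{\bar x\bar y}-\frac{e_2}{xy}\Big). \tag{16}
$$

Write $F=e_1F_1-e_2F_2$. With the twist-2 term included,

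$$
F_1=\mathcal N\!\int\! dx\,dy\,\frac{\rho-\phi(x)\phi(y)}{\bar x\bar y},\qquad
F_2=\mathcal N\!\int\! dx\,dy\,\frac{\rho-\phi(x)\phi(y)}{xy}. \tag{17}
$$

The $\rho$ term is the known doubly logarithmic twist-3 contribution [13].

Equations (14) and (16) have the same dependence on $x$ and $y$, and it comes from the same gluon propagator. They remain proportional under any regulator that treats this propagator and the meson wave functions alike in the two processes. Examples are cutoffs, a gluon mass or transverse momentum in the denominator, and multiplicative Sudakov or threshold factors.

It remains to integrate $K$. Direct differentiation shows that

$$
K=\frac{1+s^2}{s^2\Delta}+\frac{c^2(x-y)}{\Delta^2}-\partial_x\partial_y\frac{x\bar y}{\Delta}. \tag{18}
$$

Integrating over $y$ and substituting $r=px/(q\bar x)$ gives

$$
J(p,q)\equiv\int\frac{dx\,dy}{p\,x\bar y+q\,\bar xy}=\int_0^\infty\frac{\ln r\,dr}{(r-1)(p+qr)}=\frac{\pi^2+\ln^2(p/q)}{2(p+q)} . \tag{19}
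$$

Let $L=\ln[(1+z)/(1-z)]$. The three terms of Eq. (18) are integrated as follows.

- The first term uses $J(s^2,c^2)=(\pi^2+L^2)/2$.
- Since $x-y=x\bar y-\bar xy$, the second gives $c^2(\partial_q-\partial_p)J=L/s^2$.
- The third is a boundary term. For $\epsilon_1<x<1-\epsilon_1$ and $\epsilon_2<y<1-\epsilon_2$, with $\epsilon_i\to0$, it equals
$$
\frac1{s^2}-\frac{\epsilon_2}{s^2\epsilon_2+c^2\epsilon_1}-\frac{\epsilon_1}{s^2\epsilon_1+c^2\epsilon_2}.
$$

Adding $s\leftrightarrow c$ and setting $\tau=(\epsilon_1-\epsilon_2)/(\epsilon_1+\epsilon_2)$, we obtain

$$
X\equiv\sum_{\rm hel}\int dx\,dy\,K=h\,(\pi^2+L^2)+\frac{4zL+4}{1-z^2}-\frac4{1-\tau^2z^2}. \tag{20}
$$

There is no end point logarithm. The dependence on the cutoff ratio vanishes at $90^\circ$ and is about 4% at $|z|=0.6$. We treat the two mesons symmetrically and take $\tau=0$.

The term $\tilde C$ has the same integral as $C$. Equations (6), (9), (14), (17) and (20) then give the main result:

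$$
\boxed{\ \mathcal M^{\rm tw3}_{+-}=e^2\Big[h\,\big(e_1^2F_1^{\rm tw3}+e_2^2F_2^{\rm tw3}\big)+e_1e_2\,\mathcal N\rho\,X\Big]\ } \tag{21}
$$

Every end point divergence is contained in the form factors. In particular, the twist-3 part of the isospin-2 combination $\mathcal M(\pi^+\pi^-)-\mathcal M(\pi^0\pi^0)$ is the finite quantity $-\frac12e^2\mathcal N\rho X$.

### E. Extension to the soft overlap and to one loop

The end point region is nonperturbative. In the effective-theory picture [11], the hard process creates an energetic quark and antiquark, and soft partons complete the mesons. The mesons have $J_z=0$ along their axis, whereas a collinear massless pair made by vector couplings has $J_z=\pm1$. The lowest operators that can contribute therefore contain one transverse derivative or one transverse gluon. Their coefficients are fixed by the $q\bar q$ and $q\bar qg$ amplitudes.

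Take a quark $1^-$ with $|1\rangle=(\xi,u)$ and an antiquark $2^+$ with $|2\rangle=|P'\rangle$. Allow a gluon $g^+$ near the quark direction. For unit charge, the MHV amplitudes of the two processes are [15]

$$
\mathcal A=-\frac{2\langle16\rangle^2}{\langle15\rangle\langle52\rangle}\,E=-\frac{2(\xi c+us)^2}{c\,(\xi s-uc)}\,E,\qquad
\mathcal V=-\frac{\langle1P\rangle\langle1P'\rangle}{\langle12\rangle}\,E=u\,E . \tag{22}
$$

The factor $E$ is common to both. It equals 1 without the gluon and is proportional to $\langle12\rangle/(\langle1g\rangle\langle g2\rangle)$ with it.

Successive powers of $u$ differ by one unit of $J_z$, and $\mathcal V$ has $J_z=0$. The $J_z=0$ part of $\mathcal A$ is therefore its term linear in $u$ at fixed $E$:

$$
\mathcal A\big|_{J_z=0}=-2\,\frac{1+s^2}{s^2}\,\mathcal V\qquad\text{for every }\xi . \tag{23}
$$

The only other three-parton state with $J_z=0$ has $g^-$ along the antiquark. Its amplitudes are the conjugates of Eq. (22), with $\mathcal A\propto[25]^2/([16][62])$, and they give the same ratio.

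The two processes thus involve the same combination of operators, with the same weight in the gluon momentum fraction. Parity equates the matrix elements for the two quark helicities, and their sum gives

$$
\mathcal M^{\rm soft}_{+-}=e^2h\sum_qe_q^2\,(\mathcal F_q+\mathcal F_{\bar q}),\qquad
F^{\rm soft}=\sum_qe_q\,(\mathcal F_q-\mathcal F_{\bar q}). \tag{24}
$$

Here $\mathcal F_q$ is the matrix element with the energetic quark moving along $P$, and $\mathcal F_{\bar q}$ the one with the antiquark moving along $P$. If only the valence matrix elements are kept, Eq. (24) has the form of the first term of Eq. (21). The soft overlap is then included simply by using the full $F_1$ and $F_2$.

Equation (12) provides a separate check. As $\bar x\to0$, its $e_1^2$ term tends to $8h/(\bar x\bar y)$, while the twist-2 form factor kernel is $-4/(\bar x\bar y)$. The ratio $-2h$ agrees with Eqs. (14), (16) and (23).

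**One-loop correction.** For the two-parton operator, the projection on $J_z=0$ can be made at any loop order. We use the one-loop amplitude $\mathcal H_{++,++}$ for $\gamma q\to\gamma q$ of Huang, Kroll and Morii, Eq. (9) of Ref. [17]. After their infrared subtraction, its ratio to the tree amplitude is $\kappa=\alpha_sC_F/4\pi$ times

$$
\frac{\pi^2}3-7+\frac{2\hat t-\hat s}{\hat s}\ln\frac{\hat t}{\hat u}+\frac{\hat t^2}{\hat s^2}\Big(\ln^2\frac{\hat t}{\hat u}+\pi^2\Big)+\ln^2\frac{-\hat t}{\hat s}
$$

plus an imaginary term. As they note, the infrared singularities are those of the quark vector vertex. In the same scheme the finite part of that vertex is $\kappa(\pi^2/3-8)$.

We cross to $\hat t=1$, $\hat s=-a$, $\hat u=-b$, with $a=c^2$ and $b=s^2$, and divide by the vertex. The Sudakov logarithms cancel, and the tree amplitude is multiplied by $1+\kappa f(a)$, where

$$
\mathrm{Re}\,f(a)=1+\ln^2a+\frac{\ln^2b}{a^2}+\Big(1+\frac2a\Big)\ln b,\qquad b=1-a. \tag{25}
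$$

The shift $u$ changes $a=-s_{16}$ by $usc$. In Eq. (23) we must therefore replace

$$
\frac{1+b}b\ \to\ \frac{1+b}b\,(1+\kappa f)+\kappa\,a f'(a).
$$

The real part of the coefficient of $\kappa$ simplifies to

$$
-\frac{2a}b+\frac{1+b}b\,(\ln^2a+\ln b)+\frac{\ln^2b}{ab}+2\ln a .
$$

Averaging over $a\leftrightarrow b$ gives $h\to h+\kappa h_1$, with

$$
\mathrm{Re}\,h_1=-\frac ab+\frac12\Big(1+\frac1b+\frac1{ab}\Big)\ln^2a+\frac12\Big(3+\frac1a\Big)\ln a+(a\leftrightarrow b). \tag{26}
$$

At $z=0,\ 0.3,\ 0.6$ we find $\mathrm{Re}\,h_1/h=-0.70,\ -0.58,\ 0.04$. For $\alpha_s=0.3$ the modulus changes by at most about 2%. The imaginary part changes only the phase at this order. Equation (26) is the correction for this one operator, and is not a complete next-to-leading-order calculation.

### F. The channels $\pi^0\pi^0$ and $K_S^0K_S^0$

For $e_1=e_2=e_q$, the twist-2 amplitude $\mathcal M_{++}$ vanishes [1], and only the last term of Eq. (12) remains. Define

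$$
G=\int dx\,dy\,\frac{\phi(x)\phi(y)}{x\bar xy\bar y}\,\frac{\bar w\,(x\bar x+y\bar y)}{\bar w^2-(x-y)^2z^2},\qquad
I^2=\frac12\Big[\Big(\int\frac\phi x\Big)^2+\Big(\int\frac\phi{\bar x}\Big)^2\Big].
$$

Adding twist 2 to Eq. (21) and eliminating $F_i^{\rm tw3}$ by Eq. (17) gives

$$
\mathcal M_{+-}=e^2e_q^2\big[h(F_1+F_2)+2\mathcal NY\big],\qquad Y=hI^2-G+\tfrac12\rho X . \tag{27}
$$

For the $\pi^0$, isospin gives $F_1=F_2=F_\pi$ and $e_q^2\to(e_u^2+e_d^2)/2=5/18$. For kaons, $F_{K^+}=(2F_1+F_2)/3$ and $F_{K^0}=(F_2-F_1)/3$. Hence $F_1+F_2=2F_{K^+}+F_{K^0}$, without any use of $SU(3)$ symmetry. We arrive at

$$
\boxed{\begin{aligned}
\mathcal M_{+-}(\pi^0\pi^0)&=\tfrac59e^2\big[hF_\pi+\mathcal N_\pi Y_\pi\big],\\
\mathcal M_{+-}(K^0\bar K^0)&=\tfrac29e^2\big[h\,(F_{K^+}+\tfrac12F_{K^0})+\mathcal N_KY_K\big].
\end{aligned}} \tag{28}
$$

The $K_S^0K_S^0$ cross section is half of that for $K^0\bar K^0$.

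For the asymptotic DA, $I^2=9$ and $G=36\int dx\,dy\,x\bar x/\Delta$. The $y$ integral of $1/\Delta$ is $\ln(s^2x/c^2\bar x)/(x-c^2)$. Using $x\bar x=s^2c^2+(x-c^2)(s^2-x)$ and Eq. (19),

$$
G=\tfrac92(1-z^2)(\pi^2+L^2)+18(zL-1). \tag{29}
$$

With a second Gegenbauer moment $a_2$, expanding $1/\bar w$ in powers of $(2x-1)(2y-1)$ gives, at $90^\circ$,

$$
I^2-G/h=0.20+5.4\,a_2+2.4\,a_2^2 .
$$

The two twist-2 terms nearly cancel, so Eq. (28) depends only weakly on the DA.

## III. Numerical analysis

### A. Cross sections and input parameters

All numbers below are hand evaluations of the closed formulas. In both channels

$$
\frac{d\sigma}{d|z|}=\frac{|\mathcal M_{++}|^2+|\mathcal M_{+-}|^2}{64\pi Q^2}.
$$

We integrate the opposite-helicity term over $|z|<0.6$, where $\int_0^{0.6}h^2dz=6.634$. The functions needed are:

| $z$ | 0 | 0.15 | 0.30 | 0.45 | 0.60 |
|---|---|---|---|---|---|
| $h^2$ | 9.00 | 9.28 | 10.23 | 12.30 | 17.02 |
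| $X/h$ | 9.87 | 10.05 | 10.63 | 11.72 | 13.60 |
| $I^2-G/h$ (asymptotic DA) | 0.20 | 0.26 | 0.45 | 0.83 | 1.50 |

Simpson's rule with weight $h^2$ gives the averages $11.2$ and $0.66$ for the last two rows. Replacing $Y/h$ by its average changes the rates by less than 1%, and yields

$$
\sigma_0=\frac{S_M}{Q^6}\,\big|Q^2F_M+\delta_M\big|^2,\qquad \delta_M=Q^2\mathcal N_M\,(5.6\rho+0.66). \tag{30}
$$

Here $S_\pi=33.3$ nb GeV$^2$ and $S_K=5.33$ nb GeV$^2$.

As in Ref. [9], we take $f_\pi=130.2$ MeV, $f_K=155.7$ MeV, $\mu_\pi=2.654$ GeV and $\mu_K=2.523$ GeV, the last two at the scale 2 GeV. With $\alpha_s=0.30$, the product $Q^2\mathcal N$ is $0.0142$ GeV$^2$ for pions and $0.0203$ GeV$^2$ for kaons. Setting $a_2=0.2$ would shift $\delta_\pi$ by about $0.02$ GeV$^2$.

Seth *et al.* [18] measured $Q^2|F_\pi|=0.92(4)$ GeV$^2$ and $Q^2|F_{K^+}|=0.76(2)$ GeV$^2$ at $Q=3.77$ GeV. They found the available data above $Q=3$ GeV consistent with approximate $1/Q^2$ scaling, so we also use these values at the two lower energies. We neglect $F_{K^0}$, which is roughly a tenth of $F_{K^+}$ at 4.17 GeV [19].

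### B. Numerical results

The phases of the form factors are not measured. Table I gives the range of Eq. (30) over all phases. The ranges do not include input errors or omitted corrections.

**Table I.** Opposite-helicity cross sections in pb for $|\cos\theta|<0.6$. The $\pi^0\pi^0$ data are the $\pi^+\pi^-$ cross sections [2] times the average ratio $0.32\pm0.03\pm0.05$ [4]. The $K_S^0K_S^0$ data [3] carry statistical errors only, and their last entry is for the bin 3.6–4.0 GeV.

| $Q$ (GeV) | $\delta_\pi$ (GeV$^2$) | $\pi^0\pi^0$, Eq. (30) | $\pi^0\pi^0$, Belle | $\delta_K$ (GeV$^2$) | $K_S^0K_S^0$, Eq. (30) | $K_S^0K_S^0$, Belle |
|---|---|---|---|---|---|---|
| 3.15 | 0.24 | 16–46 | $79\pm17$ | 0.31 | 1.1–6.2 | $4.6\pm1.4$ |
| 3.25 | 0.22 | 14–37 | $65\pm15$ | 0.29 | 1.0–5.0 | $3.9\pm1.2$ |
| 3.77 | 0.17 | 6.6–14 | $22\pm7$ | 0.22 | 0.55–1.8 | $0.6\pm0.3$ |

The three kaon measurements lie inside the predicted ranges. For pions the prediction reaches 20–60% of the measured rate, so the deficit found in Ref. [9] is not removed. An equal-helicity soft amplitude is not fixed by our argument, and it would add incoherently to these numbers.

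### C. Discussion

The results bear on Ref. [9] in two ways.

First, its equal-helicity twist-3 kernels do not satisfy Eq. (8). Its group $a$ is the gauge-invariant set with both photons on one line. At $x=y=\frac12$, where $\phi_\sigma'=0$, the only listed twist-3 kernel of that group that contributes is proportional to $2-3/(s^2c^2)$, which is nonzero. The derivative in Eq. (3) must also act on the quark propagators, because the photons carry transverse momenta of order $Q$. These terms are absent when $k_\perp$ is dropped from those propagators beforehand.

Second, Eqs. (21) and (24) show that the divergent twist-3 term and the handbag involve the same operators. Adding them without a subtraction counts the end point region twice. Equation (28) counts it once.

In the handbag normalization $|\mathcal M_{+-}|=16\pi\alpha|R_{2\pi}|/\sin^2\theta$, the form factor term gives

$$
R_{2\pi}=\tfrac5{36}\,(3-\cos^2\theta)\,F_\pi . \tag{31}
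$$

At $90^\circ$ this is $Q^2|R_{2\pi}|=0.38$ GeV$^2$. The value fitted in Ref. [9] is $0.36\pm0.11$ GeV$^2$, although the overlap just described prevents a strict comparison. Our angular distribution is somewhat flatter than the $\sin^{-4}\theta$ law favored by the data: $h^2$ grows by a factor 1.9 between $z=0$ and $z=0.6$, compared with 2.4.

The results do not all have the same status. Equations (8), (21) and (27) are identities at leading order for the two-parton DAs of Sec. II B. Equations (23) and (26) are statements about partonic amplitudes.

Inserting measured form factors into Eq. (28) requires two further assumptions, which we have not proved. The soft overlap must be dominated by the operators of Sec. II E, and their nonvalence matrix elements must be small. Gluonic operators, three-parton DAs and the one-loop three-parton coefficient are omitted. We also do not explain the steep fall of the $K_S^0K_S^0$ cross section or the energy dependence of the neutral-to-charged ratios.

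## IV. Summary

The end point divergent twist-3 kernel of $\gamma\gamma\to M\overline M$ is $(3-\cos^2\theta)/\sin^2\theta$ times the kernel of the electromagnetic form factor. The remainder is finite and is given by Eq. (20). The same factor relates the tree-level soft-overlap coefficients of the two processes. For the two-parton operator it is stable at one loop, because the Sudakov corrections cancel in the ratio.

Under valence dominance, the opposite-helicity amplitude that was previously modeled or fitted is therefore determined by $e^+e^-$ annihilation, up to the phase of the form factor. The prediction is compatible with the $K_S^0K_S^0$ data above 3.1 GeV and leaves part of the $\pi^0\pi^0$ rate unexplained. A separation of the two photon helicity amplitudes would test Eq. (28) directly.

## References

[1] S. J. Brodsky and G. P. Lepage, Phys. Rev. D **24**, 1808 (1981).

[2] H. Nakazawa *et al.* (Belle), Phys. Lett. B **615**, 39 (2005).

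[3] W. T. Chen *et al.* (Belle), arXiv:hep-ex/0609042.

[4] S. Uehara *et al.* (Belle), arXiv:0903.3697.

[5] M. Diehl, P. Kroll and C. Vogt, Phys. Lett. B **532**, 99 (2002); M. Diehl and P. Kroll, arXiv:0911.3317.

[6] V. L. Chernyak, Phys. Lett. B **640**, 246 (2006).

[7] A. S. Gorsky (1989), as cited in Ref. [9].

[8] C. Wang *et al.*, arXiv:1512.04381 and arXiv:1905.07008.

[9] J.-K. He and C. Wang, arXiv:2606.18233.

[10] C. Wang and J.-K. He, arXiv:2611.08875.

[11] N. Kivel, arXiv:1307.0394.

[12] M. Beneke and T. Feldmann, Nucl. Phys. B **592**, 3 (2001); M. Beneke and M. Neubert, Nucl. Phys. B **675**, 333 (2003).

[13] B. V. Geshkenbein and M. V. Terentyev, Phys. Lett. B **117**, 243 (1982).

[14] G. P. Lepage and S. J. Brodsky, Phys. Rev. D **22**, 2157 (1980).

[15] M. L. Mangano and S. J. Parke, Phys. Rep. **200**, 301 (1991).

[16] L. A. Harland-Lang, V. A. Khoze, M. G. Ryskin and W. J. Stirling, arXiv:1105.1626.

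[17] H. W. Huang, P. Kroll and T. Morii, arXiv:hep-ph/0110208.

[18] K. K. Seth *et al.*, arXiv:1210.1596.

[19] K. K. Seth *et al.*, Phys. Lett. B **730**, 332 (2014).
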